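\documentclass[10pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}
\title[Frobenius non-splitting of Tate algebras]{Hahn series and an elementary
proof of\\ Frobenius non-splitting for Tate algebras}
\author{Claude}
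\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Murayama found, in every prime characteristic $p$, a complete
non-Archimedean field over which no Tate algebra in one or more variables has a
nonzero $p^{-1}$-linear map. These algebras are excellent and regular, but not
Frobenius split. We give a short proof that works by comparing coefficients of
series. It needs no Weierstrass theory, no reduction to one variable, and no
results on spherically complete fields or their Banach spaces. The one fact we
quote is that Hahn series form a complete valued field. The same argument covers
every ring between a Tate algebra and the ring of convergent power series.
\end{abstract}

\maketitle

\section{Introduction}
The singularities of a Noetherian ring $R$ of prime characteristic $p$ are
reflected in its \textsl{Frobenius map} $F_R\colon R \to F_{R*}R$,
$r \mapsto r^p$. By a theorem of Kunz \cite{Kun69}, flatness of this map
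characterizes regular rings. Two weaker properties are also much studied. The
ring is \textsl{$F$-pure}, in the sense of Hochster and Roberts \cite{HR76}, when
$F_R$ stays injective after tensoring with any $R$-module. It is
\textsl{Frobenius split}, in the sense of Mehta and Ramanathan \cite{MR85}, when
$F_R$ has an $R$-linear retraction. The two properties agree if $F_R$ is finite
\cite[Cor.\ 5.3]{HR76}, and the following question was open for a long time.

\begin{question}\label{q:main}
  Does $F$-purity imply Frobenius splitting for excellent rings?
\end{question}

Datta and Murayama \cite{DM23} showed that it does not. Their counterexamples
are Tate algebras $T_n(k)$, which are regular, hence $F$-pure, and which Kiehl
had shown to be excellent \cite[Thm.\ 3.3]{Kie69}. The purpose of this note is
to give a simpler proof of their main theorem.

\begin{theoremA}[{\cite[Thm.\ A]{DM23}}]
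  In each characteristic $p > 0$ there is a complete non-Archimedean field $k$
  such that, for all $n > 0$, every $T_n(k)$-linear map
  $F_{T_n(k)*}T_n(k) \to T_n(k)$ is zero. In particular, none of the rings
  $T_n(k)$ is Frobenius split.
\end{theoremA}

The proof in \cite{DM23} has two halves. The first produces a continuous
functional $k^{1/p} \to k$ from a nonzero map on $T_n(k)$. It reduces to $n = 1$
by an automorphism from Weierstrass theory, obtains a splitting from the fact
that $T_1(k)$ is a principal ideal domain, and then proves continuity by an
estimate. The second half shows that a field constructed by Gabber has no such
functional. It uses the spherical completeness of Hahn series fields,
Kaplansky's theorem on immediate extensions \cite{Kap42}, and a theorem on the
duals of spherically complete Banach spaces
\cite[Thm.\ 2]{vdPvT67}, \cite[Cor.\ 4.3]{vR78}. Later papers such as
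\cite{DM20,DEST25} quote Theorem A, and we know of no other proof.

We keep the two halves but need none of these tools. Given a nonzero
$p^{-1}$-linear map $\Phi$, choose $g$ and a monomial $X^\nu$ occurring in
$\Phi(g)$, and consider the functional
\[
  \varphi(a) = \text{the coefficient of $X^\nu$ in $\Phi(a^pg)$}.
\]
No normalization of $\Phi$ is required, and $n$ is arbitrary. A two-line lemma
finds small preimages under $\varphi$, and we use it twice. If $\varphi$ is
unbounded, we sum such preimages as a series in $X_1$, and $\Phi$ takes a value
outside $T_n(k)$. If $\varphi$ is bounded, we sum them as a Hahn series, and
$\varphi$ takes a value outside $k$. Our field is chosen so that this last
contradiction can be read off from the coefficients.

The unbounded case works over any $k$. It therefore also gives the splitting
criterion of Datta and Murayama, simultaneously for $T_n(k)$ and for the ring
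$K_n(k)$ of convergent power series.

\begin{theoremB}[{cf.\ \cite[Thms.\ 3.1 and 4.4]{DM23}}]
  Fix $n > 0$ and a complete non-Archimedean field $k$ of characteristic
  $p > 0$. These conditions are equivalent:
  \begin{enumerate}[label=$(\roman*)$]
    \item $T_n(k)$ is Frobenius split.
    \item $K_n(k)$ is Frobenius split.
    \item Some ring $R$ with $T_n(k) \subseteq R \subseteq K_n(k)$ has a nonzero
      $p^{-1}$-linear map.
    \item Some nonzero $k$-linear map $k^{1/p} \to k$ is continuous.
  \end{enumerate}
\end{theoremB}

In one variable we recover their local counterexample to Question \ref{q:main}.

\begin{corollaryC}[{\cite[Cor.\ C]{DM23}}]
  In each characteristic $p > 0$, some excellent Henselian discrete valuation
  ring has no nonzero $p^{-1}$-linear map.
\end{corollaryC}

Several ideas below come from earlier work. Passing through continuous
functionals, and testing continuity on a recursively chosen power series, is the
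method of \cite[Thm.\ 3.1]{DM23}. Taking $k$ between a Hahn series field and its
subfield of $p$-th powers is Gabber's idea \cite[Thm.\ 5.2]{DM23}; related fields
appear in work of Blaszczok and Kuhlmann \cite{BK15}. Gabber restricts the
exponents of the series, whereas we restrict the coefficients, as in Nagata's
ring $E^p[[t]][E]$ \cite[App.\ A1, Ex.\ 3]{Nag62}. This lets us use all real
exponents and rescale any nonzero bounded functional to have norm exactly $1$.
Finally, lifting approximations through a bounded functional is the mechanism
behind the theorem of \cite{vdPvT67,vR78} mentioned above. We need it for just
one explicit series, and we carry it out in full.

\subsection*{Organization of the paper}
Section \ref{sec:review} recalls the rings involved and proves the lifting
lemma. Section \ref{sec:criterion} treats the unbounded case and deduces
Theorem B. Section \ref{sec:field} constructs the field, treats the bounded case,
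and proves Theorem A and Corollary C. For Theorem A one needs only Lemma
\ref{lem:lift}, Proposition \ref{prop:bounded}, and Theorem \ref{thm:field}.

\subsection*{Notation}
A \textsl{$p^{-1}$-linear map} on a commutative ring $R$ of characteristic $p$ is
an additive map $\Phi\colon R \to R$ such that
\[
  \Phi(f^pg) = f\,\Phi(g) \qquad \text{for all } f,g \in R.
\]
This is the same as an $R$-linear map $F_{R*}R \to R$, and it is a Frobenius
splitting when $\Phi(1) = 1$. For $\nu \in \ZZ_{\ge0}^n$, we write $[X^\nu]f$ or
$f_\nu$ for the coefficient of $X^\nu$ in a power series $f$, and we put
$\deg\nu = \nu_1 + \cdots + \nu_n$.

\section{A review of power series and Hahn series}\label{sec:review}
All absolute values are ultrametric, and extensions of valued fields preserve
them. A \textsl{complete non-Archimedean field} is a field that is complete for
a nontrivial absolute value.

\subsection{Tate algebras, convergent power series, and functionals}
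\begin{definition}
  Let $k$ be a complete non-Archimedean field. The \textsl{Tate algebra} $T_n(k)$
  is the ring of all $f \in k[[X_1,\ldots,X_n]]$ with $\abs{f_\nu} \to 0$ as
  $\deg\nu \to \infty$. It is contained in the \textsl{convergent power series
  ring} $K_n(k)$, which consists of all $f$ for which there are constants
  $M,C > 0$ with $\abs{f_\nu} \le MC^{\deg\nu}$ for every $\nu$.
\end{definition}

Let $k \subseteq \ell$ be an extension of valued fields. For a $k$-linear map
$\varphi\colon \ell \to k$, set
\[
  \norm{\varphi} \coloneqq \sup_{a \ne 0} \frac{\abs{\varphi(a)}}{\abs{a}}
  \in [0,\infty].
\]

\begin{lemma}\label{lem:lift}
  If $c \in k$ and $r > 0$ satisfy $\abs{c} < r\norm{\varphi}$, then
  $c = \varphi(a)$ for some $a \in \ell$ with $\abs{a} < r$.
\end{lemma}
\begin{proof}
  Choose $b \ne 0$ with $\abs{\varphi(b)}/\abs{b} > \abs{c}/r$, and take
  $a = cb/\varphi(b)$.
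\end{proof}

In particular, if $\norm{\varphi} = \infty$, then every element of $k$ has
arbitrarily small preimages. Hence $\varphi$ is continuous exactly when
$\norm{\varphi} < \infty$.

\subsection{Hahn series}
\begin{definition}
  A \textsl{Hahn series} over a field $E$ is a formal sum
  $a = \sum_{\gamma \in \RR} a_\gamma t^\gamma$, with $a_\gamma \in E$, whose
  support $\supp a = \{\gamma : a_\gamma \ne 0\}$ is well-ordered. The set of
  these series is denoted by $E((t^\RR))$.
\end{definition}

We use the following classical fact \cite{Hah07}, \cite[\S3]{Poo93}. Each
coefficient of a product of Hahn series is a finite sum, and $E((t^\RR))$ is a
field, complete for the absolute value $\abs{a} = e^{-\min\supp a}$. By the
definition of this absolute value,
\begin{equation}\label{eq:agree}
  \abs{a-b} < e^{-\gamma}
  \quad\Longleftrightarrow\quad
  \text{$a$ and $b$ have the same coefficients at all exponents $\le \gamma$}.
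\end{equation}
If $E$ has characteristic $p$, then $a^p$ has coefficients in $E^p$. Indeed, any
one coefficient of $a^p$ can be computed from a finite subsum of $a$, and the
$p$-th power of a finite sum is taken term by term.

\section{Frobenius splitting and continuous functionals}\label{sec:criterion}
We first show that each coefficient of a $p^{-1}$-linear map gives a bounded
functional.

\begin{proposition}\label{prop:bounded}
  Let $k$ be a complete non-Archimedean field of characteristic $p$, and let
  $k \subseteq \ell$ be an extension of valued fields with $\ell^p \subseteq k$.
  Let $\Phi$ be a $p^{-1}$-linear map on a ring $R$ with
  $T_n(k) \subseteq R \subseteq K_n(k)$, where $n > 0$. For every $g \in R$ and
  $\nu \in \ZZ_{\ge0}^n$, the $k$-linear map
  \[
    \varphi\colon \ell \longrightarrow k, \qquad
    \varphi(a) = [X^\nu]\,\Phi(a^pg),
  \]
  satisfies $\norm{\varphi} < \infty$.
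\end{proposition}
\begin{proof}
  Suppose that $\norm{\varphi} = \infty$. Fix $c \in k$ with $\abs{c} > 1$, and
  put $Y = X_1^{\nu_1+1}$, so that $Y$ does not divide $X^\nu$. We choose
  $a_0,a_1,\ldots \in \ell$ recursively so that $\abs{a_i} < 2^{-i}$ and the
  polynomials $h_i = \sum_{j=0}^{i} a_j^pY^{pj}$ satisfy
  \[
    [X^\nu Y^i]\,\Phi(h_ig) = c^{i^2}.
  \]
  With $h_{-1} = 0$, the left side equals
  $[X^\nu Y^i]\,\Phi(h_{i-1}g) + \varphi(a_i)$. So the condition prescribes the
  value $\varphi(a_i)$, and Lemma \ref{lem:lift} provides a suitable $a_i$.

  The series $h = \sum_{j\ge0} a_j^pY^{pj}$ lies in $T_n(k)$, and
  $h - h_i \in Y^{p(i+1)}T_n(k)$. Thus $\Phi(hg) - \Phi(h_ig)$ is divisible by
  $Y^{i+1}$, and has no $X^\nu Y^i$ term. It follows that
  $[X^\nu Y^i]\,\Phi(hg) = c^{i^2}$ for every $i$. The degree of $X^\nu Y^i$ grows
  only linearly in $i$, so $\Phi(hg) \notin K_n(k)$, a contradiction.
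\end{proof}

The criterion follows. Here $k^{1/p}$ carries the absolute value
$\abs{a} = \abs{a^p}^{1/p}$.

\begin{proof}[Proof of Theorem B]
  Each of $(i)$ and $(ii)$ implies $(iii)$. Given a nonzero map $\Phi$ as in
  $(iii)$, choose $g$ and $\nu$ with $[X^\nu]\,\Phi(g) \ne 0$. Proposition
  \ref{prop:bounded} with $\ell = k^{1/p}$ gives a continuous functional $\varphi$
  with $\varphi(1) \ne 0$, which proves $(iv)$.

  For the remaining implications we follow \cite{DM23}. Given $\varphi$ as in
  $(iv)$, choose $b$ with $\varphi(b) \ne 0$, and put
  $\psi(a) = \varphi(ab)/\varphi(b)$. Then $\psi(1) = 1$ and
  $\norm{\psi} < \infty$. The formula
  \[
    \Phi(f) = \sum_\nu \psi\bigl(f_{p\nu}^{1/p}\bigr)X^\nu
  \]
  defines a Frobenius splitting of $k[[X_1,\ldots,X_n]]$, because
  $(f^pg)_{p\nu}^{1/p} = \sum_{\alpha+\beta=\nu} f_\alpha\, g_{p\beta}^{1/p}$ and
  $\psi$ is $k$-linear. Since
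  $\abs{\Phi(f)_\nu} \le \norm{\psi}\,\abs{f_{p\nu}}^{1/p}$, it preserves both
  $T_n(k)$ and $K_n(k)$. This proves $(i)$ and $(ii)$.
\end{proof}

\section{A field of Hahn series with no nonzero continuous
\texorpdfstring{$p^{-1}$}{1/p}-linear maps}\label{sec:field}
Let $E = \FF_p(x_1,x_2,\ldots)$ be the rational function field in countably many
variables. It is the increasing union of the subfields
$E_m = E^p(x_1,\ldots,x_m)$ for $m \ge 0$. Note that $x_{m+1} \notin E_m$, since
$\partial/\partial x_{m+1}$ vanishes on $E_m$.

\begin{definition}\label{def:k}
  Put $\ell = E((t^\RR))$, and let $k$ be the closure in $\ell$ of the subfield
  $\bigcup_{m \ge 0} E_m((t^\RR))$.
\end{definition}

The closure of a subfield of a complete valued field is a complete field. So $k$
is a complete non-Archimedean field of characteristic $p$. It contains every
$x_i$ and every $t^\gamma$, and $\ell^p \subseteq E_0((t^\RR)) \subseteq k$. Each
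element of $k$ is at distance less than $1$ from some $E_m((t^\RR))$. By
\eqref{eq:agree}, this gives:
\begin{equation}\label{eq:finite}
  \text{for each $b \in k$, the coefficients $b_\gamma$ with $\gamma < 0$ all lie
  in a single field $E_m$.}
\end{equation}

\begin{theorem}\label{thm:field}
  For $k$ and $\ell$ as in Definition \ref{def:k}, every $k$-linear map
  $\varphi\colon \ell \to k$ with $\norm{\varphi} < \infty$ is zero.
\end{theorem}
\begin{proof}
  Suppose that $\varphi \ne 0$. After multiplying $\varphi$ by a real power of
  $t$, we may assume that $\norm{\varphi} = 1$. For $i \ge 1$, put
  $\gamma_i = -1/i$. Since $\abs{x_it^{\gamma_{i+1}}} < e^{-\gamma_i}$, Lemma
  \ref{lem:lift} gives $u_i \in \ell$ with
  \[
    \varphi(u_i) = x_it^{\gamma_{i+1}}
    \qquad\text{and}\qquad
    \supp u_i \subseteq (\gamma_i,\infty).
  \]
  Add the terms of negative exponent in all of the $u_i$ to form
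  \[
    u = \sum_{\gamma < 0} \Bigl(\sum_{i \ge 1} (u_i)_\gamma\Bigr) t^\gamma.
  \]
  Only $u_1,\ldots,u_j$ contribute at exponents $\le \gamma_{j+1}$, so $u$ agrees
  there with $u_1 + \cdots + u_j$. As $\gamma_j \to 0$, this shows that each inner
  sum is finite and that $\supp u$ is well-ordered. Hence $u \in \ell$. By
  \eqref{eq:agree} and $\norm{\varphi} = 1$, we have
  \[
    \abs[\Big]{\varphi(u) - \sum_{i=1}^{j} x_it^{\gamma_{i+1}}}
    \le \abs[\Big]{u - \sum_{i=1}^{j} u_i} < e^{-\gamma_{j+1}}.
  \]
  Therefore the coefficient of $t^{\gamma_{j+1}}$ in $\varphi(u)$ is $x_j$, for
  every $j \ge 1$. No field $E_m$ contains all of the $x_j$, so this contradicts
  \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Take $k$ and $\ell$ from Definition \ref{def:k}. Let $n > 0$, and let $\Phi$ be
  a $p^{-1}$-linear map on $R = T_n(k)$, or more generally on any ring $R$ with
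  $T_n(k) \subseteq R \subseteq K_n(k)$. For each $g \in R$ and each $\nu$, the
  functional $a \mapsto [X^\nu]\,\Phi(a^pg)$ on $\ell$ has finite norm by
  Proposition \ref{prop:bounded}, so it is zero by Theorem \ref{thm:field}.
  Setting $a = 1$ shows that every coefficient of $\Phi(g)$ vanishes. Thus
  $\Phi = 0$.
\end{proof}

By Theorem B, this field also has no nonzero continuous $k$-linear map
$k^{1/p} \to k$.

\begin{proof}[Proof of Corollary C]
  Over any complete non-Archimedean field $k$, the ring $K_1(k)$ is a Henselian
  regular local ring of dimension one \cite[Thm.\ 45.5]{Nag62}, and it is
  excellent \cite[p.\ 89]{Kie69}, \cite[Thm.\ 1.1.3]{Con99}. For the field of
  Definition \ref{def:k}, the preceding proof shows that it has no nonzero
  $p^{-1}$-linear map.
\end{proof}

\end{document}
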